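# Disproving the Fine-Grained Flow-Cut Conjecture with Multi-Resolution Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

A cluster in a network can be called well connected because it has no sparse cut, or because it can route traffic between all of its nodes at once. Anand recently proved a size-sensitive relationship between these notions. A graph that is not a $\phi$-flow expander contains a set $S$ whose conductance is $O(\log\log n)\cdot\phi\log(\operatorname{vol}(V)/\operatorname{vol}(S))$. He conjectured that the factor $\log\log n$ can be removed. We disprove this conjecture by showing that a factor $\Omega(\sqrt{\log\log n})$ is necessary, even in 4-regular graphs. Our cut bounds resemble the LambdaCC objective, which weighs the cut of a cluster against a size penalty controlled by a resolution parameter. We build a graph with cluster structure at $\Theta(\log\log n)$ resolutions, all carried by the same edges. No resolution has a cheap cut, but a flow must pay for all of them. We also prove an upper bound in which the extra factor depends only on the relative size of $S$.

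## 1 Introduction

Splitting a network into well-connected groups is a basic step in data analysis and in the design of graph algorithms. In its theoretical form, known as expander decomposition, the goal is to delete few edges so that every remaining cluster meets a prescribed standard of connectivity $\phi$ [9].

Two standards are common. Cut expansion asks that no subset of a cluster be cheap to separate from the rest. Flow expansion asks that the cluster route any reasonable pattern of traffic with low congestion. The second is stronger, and the two can differ by a factor $\Theta(\log n)$ [12]. For cut expansion, deleting an $O(\phi\log n)$ fraction of the edges always suffices, and this is best possible. For flow expansion, the classical bound is $O(\phi\log^2 n)$.

Two recent results have nearly closed this difference. Bansal, Jambulapati, and Saranurak reduced the fraction to $\phi\log^{1+o(1)}n$ [2], and Anand reduced it to $O(\phi\log n\log\log n)$ [1]. Both use the fact that a recursive algorithm can afford a more expensive cut when the piece it removes is small. Anand isolates this principle as a *fine-grained flow-cut gap*, and conjectures that it holds without the factor $\log\log n$. The conjecture would give optimal flow-expander decompositions by a simple recursion. It would also mean that cut conditions alone certify flow expansion with constant loss, once small sets are required to expand logarithmically better than large ones.

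**Our Contributions.** We show that the conjecture is false. Our cut bounds resemble the LambdaCC objective of Veldt, Gleich, and Wirth [16], which compares cuts with a quadratic size penalty and moves between scales by changing the weight of that penalty. We provide:

- A family of Cayley graphs whose fine-grained flow-cut gap is $\Omega(\sqrt{\log\log n})$, and a 4-regular family with the same gap. The cuts that the conjecture asks for do not exist in these graphs, so running time plays no role.
- A separation between cut-expander and flow-expander decompositions when their cost is measured against the entropy of the clustering.
- An upper bound that replaces $\log\log n$ by $(\log k)^{1+\varepsilon}$, where $k=\ln(\operatorname{vol}(V)/\operatorname{vol}(S))$. Our examples show that this exponent cannot go below $1/2$.

## 2 Background and Related Work

Throughout, $G=(V,E)$ is a connected, simple, unweighted graph with $n\ge2$ nodes and $m$ edges. For $S\subseteq V$, we write $\operatorname{vol}(S)$ for the sum of degrees in $S$ and $\operatorname{cut}(S)$ for the number of edges leaving $S$. For nonempty $S$, put
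$$k(S)=\ln\frac{\operatorname{vol}(V)}{\operatorname{vol}(S)}.$$
A clustering $\mathcal C$ is a partition of $V$, and $\operatorname{cut}(\mathcal C)=\frac12\sum_{S\in\mathcal C}\operatorname{cut}(S)$. Its entropy is $H(\mathcal C)=\frac1{2m}\sum_{S\in\mathcal C}\operatorname{vol}(S)k(S)$. We use $X$ and $X'$ for independent nodes drawn with probability proportional to degree, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

### 2.1 LambdaCC

LambdaCC is a weighted correlation clustering objective with a resolution parameter $\lambda$ [16]. Up to an additive constant, its standard form is
$$\operatorname{cut}(\mathcal C)+\frac\lambda2\sum_{S\in\mathcal C}|S|^2. \tag{1}$$
Its degree-weighted form uses $\operatorname{vol}(S)$ in place of $|S|$. Veldt et al. show that a single cluster minimizes (1) exactly when $\lambda\le\min_S\operatorname{cut}(S)/(|S||V\setminus S|)$. Larger values of $\lambda$ expose smaller and denser clusters.

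### 2.2 Flow Expansion

A demand assigns a nonnegative amount to each unordered pair of nodes. It respects degrees if the total demand at each node is at most the node's degree. A graph is a *$\phi$-flow expander* if every such demand can be routed fractionally with load at most $1/\phi$ on every edge. Let $\phi(G)$ be the largest such $\phi$.

The product demand $\deg(u)\deg(v)/(2m)$ respects degrees. By linear programming duality, its minimum congestion is
$$\operatorname{cong}(G)=\max\Big\{\mathbb E\operatorname{dist}_\ell(X,X'):\ \ell\ge0,\ \sum_{e}\ell_e=m\Big\},$$
where $\operatorname{dist}_\ell$ is the shortest-path distance under edge lengths $\ell$ [12]. The product demand is the hardest one up to a factor two [2, Section 2], so
$$\frac1{2\operatorname{cong}(G)}\le\phi(G)\le\frac1{\operatorname{cong}(G)}. \tag{2}$$
Taking $\ell\equiv1$ shows that $1/\phi(G)$ is at least the average distance in $G$.

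### 2.3 The Fine-Grained Flow-Cut Gap

Define the *size-weighted sparsest cut* score
$$\lambda^*(G)=\min_{0<\operatorname{vol}(S)\le m}\ \frac{\operatorname{cut}(S)}{\operatorname{vol}(S)\,k(S)}.$$
The fine-grained flow-cut gap of $G$ is $\lambda^*(G)/\phi(G)$. Leighton and Rao's theorem bounds it by $O(\log n)$ [12]. Bansal et al. [2], building on work on cutwidth [3], implicitly bound it by $\exp(O(\sqrt{\log\log n}))$. Anand adapted Seymour's region growing [15] to obtain $O(\log\log n)$, with a polynomial-time algorithm that finds the set. The existential form of his conjecture is as follows.

**Conjecture** (Anand [1, Section 1.4]). *There is an absolute constant $C$ such that $\lambda^*(G)\le C\phi$ whenever $G$ is not a $\phi$-flow expander.*

### 2.4 Haar Functions and Lattices

Our construction uses Haar functions, which take the value $+1$ on the left half of a dyadic interval and $-1$ on the right half. Kunisky [11] and Li and Nikolov [13] used Haar-type matrices to prove lower bounds in discrepancy theory. The idea of accumulating distance over geometrically spaced dimensions comes from examples for the covering radius of lattices, due to Kannan and Lovász [8] and Dadush and Regev [7]. We choose each level by the standard averaging argument for random lattices modulo a prime [14].

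The one outside result needed for the Cayley graphs is Burkholder's inequality.

**Theorem 1** (Burkholder [5]). *Let $Z_0,\dots,Z_L$ be a real martingale, and let $R=(\sum_{i=1}^L(Z_i-Z_{i-1})^2)^{1/2}$. Then $\Pr[R>u]\le3\,\mathbb E|Z_L|/u$ for all $u>0$.*

## 3 Theoretical Results

A fixed $\lambda$ in LambdaCC favors one scale of cluster. To treat all scales together, we evaluate each cluster $S$ in the degree-weighted objective at its own resolution $\lambda\ln(\operatorname{vol}(S))/\operatorname{vol}(S)$. This gives
$$\operatorname{cut}(\mathcal C)+\frac\lambda2\sum_{S\in\mathcal C}\operatorname{vol}(S)\ln\operatorname{vol}(S)=\operatorname{cut}(\mathcal C)-\lambda mH(\mathcal C)+\lambda m\ln(2m). \tag{3}$$
The penalty here is the usual potential function for expander decomposition. Comparing a minimizer $\mathcal C$ with the single cluster shows that $\operatorname{cut}(\mathcal C)\le\lambda mH(\mathcal C)\le\lambda m\ln n$. Comparing it with its refinements shows that each cluster has cut expansion $\Omega(\lambda)$.

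### 3.1 Connection to Size-Weighted Sparsest Cut

The score $\lambda^*=\lambda^*(G)$ plays the same role for (3) that sparsest cut plays for LambdaCC.

**Theorem 2.**

*(a) Every nonempty $S\subseteq V$ satisfies $\operatorname{cut}(S)\ge\frac{\lambda^*}2\operatorname{vol}(S)k(S)$. Hence $\operatorname{cut}(\mathcal C)\ge\frac{\lambda^*}2mH(\mathcal C)$ for every clustering, and the single cluster minimizes (3) when $\lambda\le\lambda^*/2$.*

*(b) The single cluster does not minimize (3) when $\lambda>2\lambda^*$.*

*Proof.* **Statement (a).** For $\operatorname{vol}(S)\le m$ this follows from the definition. Otherwise, apply the definition to the complement and use $\ln x\le x-1$:
$$\operatorname{cut}(S)\ge\lambda^*\ln2\cdot\operatorname{vol}(V\setminus S)\ge\lambda^*\ln2\cdot\operatorname{vol}(S)k(S).$$
Summing over clusters gives the remaining claims.

**Statement (b).** Let $S$ attain $\lambda^*$ and take $\mathcal C=\{S,V\setminus S\}$. Then $\operatorname{cut}(\mathcal C)=\lambda^*\operatorname{vol}(S)k(S)\le2\lambda^*mH(\mathcal C)$. ∎

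### 3.2 Separation from Flow Expansion

Our main result shows that this threshold can be far above the flow expansion. We prove it in Section 4.

**Theorem 3.** *Let $L\ge14$ be an integer and $M=4^L$. There is a connected, simple, $2M$-regular abelian Cayley graph $G_L$ on $n$ nodes, with $M\le\ln n\le5M$, such that*
$$\lambda^*(G_L)\ge\frac{2^{-20}}M\qquad\text{and}\qquad\phi(G_L)\le\frac{24}{M\sqrt L}.$$

**Corollary 4.** *The fine-grained flow-cut gap of $G_L$ is $\Omega(\sqrt{\log\log n})$, and Anand's conjecture is false.*

*Proof.* Put $\phi_L=25/(M\sqrt L)$. The graph $G_L$ is not a $\phi_L$-flow expander, while $\lambda^*(G_L)\ge2^{-25}\sqrt L\,\phi_L$. Since $M\le\ln n\le5M$, we have $L=\Theta(\log\log n)$. ∎

By (3), every graph has a clustering into $\phi$-cut expanders with $\operatorname{cut}(\mathcal C)=O(\phi mH(\mathcal C))$. The corresponding statement for flows fails.

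**Corollary 5.** *Every clustering $\mathcal C$ of $G_L$ whose clusters induce $\phi_L$-flow expanders has $H(\mathcal C)>0$ and*
$$\operatorname{cut}(\mathcal C)=\Omega(\sqrt{\log\log n})\cdot\phi_L\,mH(\mathcal C).$$

*Proof.* The clustering has at least two clusters, because $G_L$ is not a $\phi_L$-flow expander. Now apply Theorem 2(a). ∎

### 3.3 Summary of Bounds

Table 1 collects the bounds on the extra factor $\gamma$ needed to guarantee a set with $\operatorname{cut}(S)\le\gamma\,\phi(G)\operatorname{vol}(S)k(S)$ and $0<\operatorname{vol}(S)\le m$.

| $\gamma$ is a nondecreasing function of | Impossible | Sufficient |
|---|---|---|
| $n$ | $o(\sqrt{\log\log n})$ (Theorem 3) | $O(\log\log n)$ [1] |
| $k=k(S)$ | $o(\sqrt{\log k})$ (Theorem 3) | $O_\varepsilon(\ln^{1+\varepsilon}(e+k))$ (Theorem 12) |

**Table 1.** The lower-left entry holds because every set in $G_L$ has $k(S)\le5\cdot4^L$.

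## 4 The Construction

Fix $L\ge14$, $M=4^L$, and $B=2^{13}$. For $0\le i\le L$, divide $\{1,\dots,M\}$ into $N_i=M/2^i$ consecutive *level-$i$ blocks* of length $2^i$. Note that $N_i\ge2^L$. For a block $I$ of level at least one, let $h_I$ be $+1$ on its left half, $-1$ on its right half, and zero elsewhere. A *scale* is a power of two $r$ with $1\le r\le M$.

Informally, level $i$ is a torus of dimension $N_i$ and width about $2^i$, and each edge moves by one step in every torus. Cutting the $i$th torus into cells costs about $N_i$ edges per node and gains entropy about $N_i$, so all levels offer the same ratio. Reaching a typical point of any one torus takes about $M$ steps. We will show that reaching prescribed points of all $L$ tori takes $\Omega(M\sqrt L)$ steps.

### 4.1 Choosing the Levels

For $1\le i\le L$, use Bertrand's postulate to pick a prime $Q_i$ with
$$(26\cdot2^i)^{N_i}\le Q_i\le2(26\cdot2^i)^{N_i}.$$

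**Lemma 6.** *For each $1\le i\le L$, there are residues $a_I\in\mathbb Z_{Q_i}$, one for each level-$i$ block, with the following properties.*

*(i) They are nonzero and distinct up to sign.*

*(ii) For every scale $r$, at most $(B2^i/r)^{N_i}$ nonzero residues $b\in\mathbb Z_{Q_i}$ satisfy*
$$\frac1{N_i}\sum_I\sqrt{r\,\|ba_I/Q_i\|}\le4. \tag{4}$$

*Proof.* Write $N=N_i$ and $Q=Q_i$, and choose the $a_I$ independently and uniformly. Fix $b\ne0$. The residues $ba_I$ are independent and uniform. Since $Q\ge M\ge r$,
$$\mathbb E\,e^{-\sqrt{r\|ba_I/Q\|}}\le\frac1Q+2\int_0^\infty e^{-\sqrt{ru}}\,du=\frac1Q+\frac4r\le\frac5r.$$
By Markov's inequality, (4) holds with probability at most $(5e^4/r)^N\le(273/r)^N$. The expected number of nonzero solutions is therefore at most $2(7098\cdot2^i/r)^N$.

Applying Markov's inequality again, (ii) fails at a given scale with probability at most $2(7098/8192)^N$. There are $2L+1\le N$ scales, and (i) fails with probability at most $N^2/Q$. Since $N\ge2^{14}$, these probabilities sum to less than one. ∎

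> **Algorithm 1: HaarGraph**
>
> **Input:** An integer $L\ge14$.
> **Output:** The graph $G_L$.
>
> 1. Choose primes $Q_i$ and residues $a_I$ as in Lemma 6.
> 2. Set $V=\mathbb Z_{Q_1}\times\dots\times\mathbb Z_{Q_L}$.
> 3. For $j=1,\dots,M$, define $g_j\in V$ by $g_{j,i}=h_I(j)\,a_I$, where $I$ is the level-$i$ block containing $j$.
> 4. Join $x$ to $x+g_j$ for all $x\in V$ and all $j$.

The $2M$ elements $\pm g_j$ are nonzero and distinct. Indeed, $g_j\ne-g_j$ because $Q_1$ is odd and $g_{j,1}\neq0$. If $g_j=\pm g_{j'}$ with $j\ne j'$, then (i) forces $\{j,j'\}$ to be a level-one block. In that case the first coordinates are opposite and nonzero, and the second coordinates are equal and nonzero, which rules out both signs. Thus $G_L$ is simple and $2M$-regular. Its size satisfies
$$M\le N_1\ln52\le\ln n\le L\ln2+\sum_{i\ge1}\frac M{2^i}\ln(26\cdot2^i)\le5M.$$

### 4.2 Cuts at One Resolution

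Index the characters of $V$ by $b=(b_1,\dots,b_L)\in V$. The phase of character $b$ on generator $g_j$ is
$$\theta_j(b)=\sum_{i=1}^L\frac{b_i\,g_{j,i}}{Q_i}\pmod 1.$$
Call $b$ *$r$-flat* if $\frac1M\sum_j\sqrt{r\|\theta_j(b)\|}\le1$, and let $F(r)$ be the number of $r$-flat characters.

**Lemma 7.** *For every scale $r$, we have $F(r)\le16^{BM/r}$. Moreover, $F(M)=1$.*

*Proof.* We bound the number of choices for $b_i$ once $b_1,\dots,b_{i-1}$ are fixed. Suppose $b$ and $b'$ are $r$-flat and agree in these coordinates, and put $c=b-b'$. The function $\sqrt{\|\cdot\|}$ is subadditive, so
$$\sum_j\sqrt{r\|\theta_j(c)\|}\le2M.$$

In each level-$i$ block $I$, pair each $j$ in the left half with $j'=j+2^{i-1}$. The generators $g_j$ and $g_{j'}$ agree in all coordinates above $i$, and $c$ vanishes in all coordinates below $i$. Hence
$$\theta_j(c)-\theta_{j'}(c)=2c_ia_I/Q_i\pmod1.$$
Summing over all pairs and using subadditivity gives
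$$2^{i-1}\sum_I\sqrt{r\|2c_ia_I/Q_i\|}\le2M.$$
Thus $2c_i$ satisfies (4).

Put $\kappa=BM/r$, which is a power of two, so that $B2^i/r=\kappa/N_i$. Since $Q_i$ is odd, Lemma 6 leaves at most $1+\lfloor(\kappa/N_i)^{N_i}\rfloor$ choices for $b_i$. This number is one if $N_i>\kappa$, and is at most $(2\kappa/N_i)^{N_i}$ otherwise. The values $N_i\le\kappa$ have the form $\kappa2^{-s}$ for distinct integers $s\ge0$. Therefore
$$\log_2F(r)\le\sum_{s\ge0}\kappa2^{-s}(s+1)=4\kappa.$$
When $r=M$, every $N_i\ge2^{14}$ exceeds $\kappa=B$, so only $b=0$ is flat. ∎

The next theorem turns this count into a lower bound on the contribution of any cluster to the LambdaCC objective (1). The proof is the standard Fourier argument for expansion of small sets, applied to several step lengths at once.

**Theorem 8.** *For a scale $r$, set $\lambda_r=MF(r)/(4rn)$. Every $S\subseteq V$ satisfies*
$$\operatorname{cut}(S)+\lambda_r|S|^2\ge\frac M{4r}|S|. \tag{5}$$

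*Proof.* Let $f$ be the indicator of $S$, and let $\sigma=|S|/n$. Its Fourier coefficients under the uniform probability measure satisfy $\sum_b|\hat f(b)|^2=\sigma$ and $|\hat f(b)|\le\sigma$. Let $T=\{1,2,4,\dots,r\}$ and define
$$\mathcal D=\frac1M\sum_{j=1}^M\sum_{t\in T}\sqrt{r/t}\;\mathbb E_x\big(f(x+tg_j)-f(x)\big)^2.$$

**Upper bound.** Since $f$ is an indicator, the triangle inequality gives
$$\mathbb E_x\big(f(x+tg_j)-f(x)\big)^2\le t\,\mathbb E_x|f(x+g_j)-f(x)|.$$
The expectations on the right sum over $j$ to $\operatorname{cut}(S)/n$. Also, $\sum_{t\in T}\sqrt{rt}\le4r$. Hence
$$\mathcal D\le\frac{4r\operatorname{cut}(S)}{Mn}.$$

**Lower bound.** By Parseval's identity,
$$\mathcal D=\sum_b|\hat f(b)|^2\cdot\frac1M\sum_j\psi(\theta_j(b)),\qquad\psi(\theta)=\sum_{t\in T}4\sqrt{r/t}\,\sin^2(\pi t\theta).$$
We claim that $\psi(\theta)\ge2\sqrt{r\|\theta\|}-1$. If $\|\theta\|<1/(4r)$, the right side is negative. Otherwise, let $t\in T$ be smallest with $t\|\theta\|\ge1/4$. Then $t\|\theta\|\le1/2$, so this term alone is at least $2\sqrt{r/t}\ge2\sqrt{r\|\theta\|}$.

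It follows that $\frac1M\sum_j\psi(\theta_j(b))\ge1$ whenever $b$ is not $r$-flat. The flat characters contribute nonnegative terms and have total Fourier weight at most $F(r)\sigma^2$. Thus $\mathcal D\ge\sigma-F(r)\sigma^2$. Combining the two bounds gives (5). ∎

At $r=M$, inequality (5) reads $\operatorname{cut}(S)\ge|S||V\setminus S|/(4n)$. In particular, $G_L$ is connected.

### 4.3 Cuts at All Resolutions

We now match the resolution to the size of the set.

**Theorem 9.** *Every $S\subseteq V$ with $0<|S|\le n/2$ satisfies $\operatorname{cut}(S)\ge2^{-19}|S|\,k(S)$. Hence $\lambda^*(G_L)\ge2^{-20}/M$.*

*Proof.* Write $k=k(S)=\ln(n/|S|)\le5M$. By (5), any scale with $F(r)e^{-k}\le1/2$ gives $\operatorname{cut}(S)\ge M|S|/(8r)$.

**Case 1: $k<3B$.** Take $r=M$. Since $F(M)=1$, we obtain $\operatorname{cut}(S)\ge|S|/8\ge k|S|/(24B)$.

**Case 2: $k\ge3B$.** Let $\kappa$ be the largest power of two not exceeding $k/3$. Then $B\le\kappa\le BM$ and $\kappa>k/6$, so $r=BM/\kappa$ is a scale. By Lemma 7,
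$$F(r)e^{-k}\le(16/e^3)^\kappa\le1/2.$$
Therefore $\operatorname{cut}(S)\ge\kappa|S|/(8B)\ge k|S|/(48B)$.

The theorem follows from $48B\le2^{19}$ and $\operatorname{vol}(S)=2M|S|$. ∎

### 4.4 Distances

**Theorem 10.** *At least half of the nodes of $G_L$ are at distance more than $M\sqrt L/12$ from $0$. Hence $\phi(G_L)\le24/(M\sqrt L)$.*

*Proof.* **Typical nodes are far at every level.** Call an integer vector $(c_I)$, indexed by the level-$i$ blocks, *short* if
$$\frac1{N_i}\sum_I\sqrt{|c_I|/2^i}\le1.$$
The number of short vectors is at most
$$e^{N_i}\Big(\sum_{c\in\mathbb Z}e^{-\sqrt{|c|/2^i}}\Big)^{N_i}\le\big(e(1+4\cdot2^i)\big)^{N_i}\le(13\cdot2^i)^{N_i}\le2^{-N_i}Q_i.$$
Call $y\in V$ *typical* if no coordinate $y_i$ equals $\sum_Ic_Ia_I$ for a short level-$i$ vector. Since $\sum_{i=1}^L2^{-N_i}\le1/2$, at least half of the nodes are typical.

**A path defines a martingale.** Take a shortest path from $0$ to a typical node $y$. Let $z_j$ be its number of steps $+g_j$ minus its number of steps $-g_j$. Its length is at least $MA$, where $A=\frac1M\sum_j|z_j|$. By the definition of the generators,
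$$y_i=\sum_Ic_Ia_I,\qquad\text{where }c_I=\sum_jh_I(j)z_j,$$
and the first sum is over level-$i$ blocks.

Choose $J$ uniformly from $\{1,\dots,M\}$, and let $Y_i$ be the average of $z$ over the level-$i$ block containing $J$. Then $Y_L,Y_{L-1},\dots,Y_0$ is a martingale, and $\mathbb E|Y_0|=A$. Its increments $\Delta_i=Y_{i-1}-Y_i$ satisfy $|\Delta_i|=|c_I|/2^i$, where $I$ is the level-$i$ block containing $J$. Since $y$ is typical, $\mathbb E\sqrt{|\Delta_i|}>1$ for every $1\le i\le L$.

**Combining the levels.** Let $R=(\sum_i\Delta_i^2)^{1/2}$. Theorem 1 gives
$$\mathbb E\sqrt R=\int_0^\infty\Pr[R>u^2]\,du\le\int_0^\infty\min\{1,3A/u^2\}\,du=2\sqrt{3A}.$$
By Hölder's inequality, $\sum_i\sqrt{|\Delta_i|}\le L^{3/4}\sqrt R$. Taking expectations,
$$L<2L^{3/4}\sqrt{3A},$$
so $A>\sqrt L/12$.

By translation invariance, the average distance in $G_L$ is at least $M\sqrt L/24$. The bound on $\phi(G_L)$ follows from (2). ∎

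Theorems 9 and 10 complete the proof of Theorem 3.

### 4.5 Bounded Degree

**Corollary 11.** *There are arbitrarily large 4-regular graphs with fine-grained flow-cut gap $\Omega(\sqrt{\log\log n})$.*

*Proof.* We use the standard replacement product. There is a constant $\eta>0$ such that, for all large $M$, some simple cubic graph on $2M$ nodes has $\operatorname{cut}(U)\ge\eta|U|$ whenever $|U|\le M$ [4]. Replace each node of $G_L$ by a copy of this graph, attaching one original edge to each node of the copy. The resulting graph $G'$ is 4-regular and has $2Mn\le e^{6M}$ nodes. Its average distance is at least that of $G_L$, so it suffices to prove $\lambda^*(G')=\Omega(1/M)$.

Let $T$ be a nonempty set containing at most half of the nodes of $G'$. If $\operatorname{cut}(T)\ge\eta|T|/10$, we are done, because $k(T)\le6M$.

Otherwise, let $S\subseteq V(G_L)$ index the copies with more than half of their nodes in $T$, and let $\widehat S$ be the union of these copies. Expansion within the copies gives
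$$|T\triangle\widehat S|\le\operatorname{cut}(T)/\eta<|T|/10.$$
Hence $\operatorname{vol}_{G_L}(S)=|\widehat S|\ge0.9|T|$ and $k(S)\ge k(T)-\ln1.1\ge k(T)/2$. Each node of $G'$ meets one original edge, so
$$\operatorname{cut}_{G_L}(S)\le\operatorname{cut}(T)+|T\triangle\widehat S|\le(1+1/\eta)\operatorname{cut}(T).$$
Applying Theorem 2(a) to $S$ yields $\operatorname{cut}(T)=\Omega(|T|k(T)/M)$. ∎

## 5 A Size-Sensitive Upper Bound

Varying a resolution parameter also gives upper bounds. We solve a relaxed clustering problem at each resolution, round it, and compare consecutive resolutions. The relaxation is the rate-distortion problem [6], and the rounding is correlated sampling in the style of Kleinberg and Tardos [10]. The doubling of entropies follows [15, 3, 2, 1]. The case $w\equiv1$ below is the existential part of Anand's theorem.

**Theorem 12.** *Let $w:[0,\infty)\to[1,\infty)$ be nondecreasing. Let $p\ge0$ be the least integer with $2^p\ge\ln n$, and put $W=1+\sum_{a=0}^{p-1}1/w(2^a)$. Every connected graph on $n\geq 2$ nodes has a set $S$ with $0<\operatorname{vol}(S)\le m$ and*
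$$\operatorname{cut}(S)\le O(W)\,\phi(G)\operatorname{vol}(S)\,k(S)\,w(k(S)).$$
*For $w(k)=\ln^{1+\varepsilon}(e+k)$ with $\varepsilon>0$, we have $W=O_\varepsilon(1)$.*

*Proof.* Let $\lambda$ be the minimum of $\operatorname{cut}(S)/(\operatorname{vol}(S)k(S)w(k(S)))$ over these sets, so that $\lambda\le\lambda^*$. Fix lengths $\ell\ge0$ with $\sum_e\ell_e=m$, and write $d=\operatorname{dist}_\ell$. By (2), it suffices to prove $\mathbb E\,d(X,X')=O(W/\lambda)$.

For $t\ge1$, every nonempty set satisfies $\operatorname{cut}(S)\ge\lambda w(t)\operatorname{vol}(S)(k(S)-t)$, since the right side is positive only when $k(S)>t$. Together with Theorem 2(a), this gives
$$\operatorname{cut}(\mathcal C)\ge\tfrac\lambda2mH(\mathcal C),\qquad\operatorname{cut}(\mathcal C)\ge\lambda w(t)\,m\,(H(\mathcal C)-t). \tag{6}$$

**Relaxation.** For $\beta>0$, choose a random center $Y\in V$, jointly distributed with $X$, to minimize $I(X;Y)+\beta\,\mathbb E\,d(X,Y)$. Here $I$ denotes mutual information. Let $I_\beta$ and $D_\beta$ be the information and expected distance at a minimizer. Comparing with $Y=X$ and with the minimizer for another value $\beta'$ gives
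$$D_\beta\le(\ln n)/\beta,\qquad D_\beta\le D_{\beta'}+I_{\beta'}/\beta. \tag{7}$$

Let $q$ be the law of the optimal $Y$. For any choice of center, the mutual information is at most the average relative entropy of its conditional laws from $q$, with equality for $Y$. Hence each conditional law of $Y$ minimizes its relative entropy from $q$ plus $\beta$ times its expected distance. This implies
$$\Pr[Y=y\mid X=x]\propto q(y)e^{-\beta d(x,y)}.$$

**Rounding.** Draw independent rate-one exponential variables $\tau_y$ for $y$ in the support of $q$. Assign each node $x$ to the center minimizing $\tau_ye^{\beta d(x,y)}/q(y)$, and let $\mathcal C$ be the resulting clustering. Each node's center has the conditional law above. Since $\tau$ is independent of $X$,
$$\mathbb EH(\mathcal C)=I(X;Y\mid\tau)\ge I_\beta.$$

The endpoints of an edge $e=uv$ share a center whenever the winning value at $u$ is smaller than all others by a factor exceeding $e^{2\beta\ell_e}$. Writing $\rho_y=q(y)e^{-\beta d(u,y)}$, this has probability
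$$\sum_y\frac{\rho_y}{\rho_y+e^{2\beta\ell_e}\sum_{y'\ne y}\rho_{y'}}\ge e^{-2\beta\ell_e}.$$
Thus $\mathbb E\operatorname{cut}(\mathcal C)\le2\beta m$. Taking expectations in (6) yields
$$I_\beta\le\frac{4\beta}\lambda,\qquad I_\beta\le t+\frac{2\beta}{\lambda w(t)}. \tag{8}$$

**Varying the resolution.** Set $\beta_a=\lambda2^aw(2^a)$. By (8), $I_{\beta_a}\le3\cdot2^a$. By (7),
$$D_{\beta_p}\le\frac1\lambda,\qquad D_{\beta_a}\le D_{\beta_{a+1}}+\frac6{\lambda w(2^a)}.$$
Hence $D_{\beta_0}\le6W/\lambda$. Finally, take $\beta=\lambda/400$ and $D=D_\beta$. Then $I_\beta\le1/100$ and $D\le(6W+1200)/\lambda$.

At this resolution, $\Pr[d(X,Y)\le2D]\ge1/2$. By Pinsker's inequality, the same event has probability at least $0.4$ when $X$ and $Y$ are drawn independently. So some ball of radius $2D$, centered at a node $y$, contains at least $0.4$ of the volume.

For $s\ge2D$, the set $T_s=\{v:d(v,y)>s\}$ is either empty or has $k(T_s)\ge1/2$. Theorem 2(a) gives $\operatorname{cut}(T_s)\ge\lambda\operatorname{vol}(T_s)/4$. Since $\int_0^\infty\operatorname{cut}(T_s)\,ds\le m$,
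$$\mathbb E\,d(X,y)\le2D+\int_{2D}^\infty\frac{\operatorname{vol}(T_s)}{2m}\,ds\le2D+\frac2\lambda.$$
The triangle inequality completes the proof. ∎

## 6 Discussion

We have shown that the fine-grained flow-cut gap is unbounded, even in graphs of degree four. In our examples, LambdaCC-type inequalities rule out cheap cuts at every resolution, while the distances contributed by different resolutions accumulate.

Two questions remain. First, we have not determined the exact order of the gap, which now lies between $\sqrt{\log\log n}$ and $\log\log n$. Second, we have not decided whether deleting $O(\phi m\log n)$ edges always suffices for a flow-expander decomposition. Corollary 5 does not exclude this, because the entropy of the clustering may be much smaller than $\log n$. It does show that a proof of that bound cannot charge all deleted edges to entropy at rate $O(\phi m)$, as the proof for cut expanders does.
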